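\documentclass[a4paper,reqno,oneside,12pt]{amsart}
\usepackage{amssymb,cite}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\begin{document}

\title[$\delta$-interactions on curves with cusps]{A short proof of the strong
coupling asymptotics for $\delta$-interactions on curves with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35P15, 35P20, 35Q40, 47A75}
\keywords{Schr\"odinger operator; $\delta$-interaction; cusp; strong coupling;
min-max principle}

\begin{abstract}
Let $H_\alpha$ be the planar Schr\"odinger operator with an attractive
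$\delta$-interaction of strength $\alpha$ on a loop whose only singularity is the
cusp $|y|=x^p$, $p>1$. Flamencourt and Pankrashkin proved that, for each fixed $n$
and $\alpha\to+\infty$,
\[
E_n(H_\alpha)=-\alpha^2+2^{\frac{2}{p+2}}E_n(A)\,\alpha^{\frac{6}{p+2}}
+\cO(\alpha^{\frac{6}{p+2}-\eta}),
\]
where $A$ is the Dirichlet realization of $-\mathrm{d}^2/\mathrm{d}x^2+x^p$ on the
half-line and $\eta>0$ is explicit. We give a short elementary proof, based on
completing a square and projecting onto one fixed transverse function. The argument
at least doubles the exponent $\eta$, and it needs only $C^1$ regularity away from
the cusp.
\end{abstract}

\maketitle

\section{\bf Introduction}

A quantum particle which is attracted to a curve $\Gamma\subset\RR^2$, but is free
to leave it, is commonly modeled by the operator
$H_\alpha=-\Delta-\alpha\delta_\Gamma$ with $\alpha>0$; see the survey \cite{leaky}.
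If $\Gamma$ is a finite union of compact $C^1$ arcs and $\mathrm{d}s$ is the arc
length, then the form
\[
H_\alpha[u]=\iint_{\RR^2}|\nabla u|^2\dd x\dd y-\alpha\int_\Gamma u^2\dd s,
\qquad u\in H^1(\RR^2),
\]
is closed and lower semibounded \cite{BEKS}, and $H_\alpha$ is the associated
self-adjoint operator in $L^2(\RR^2)$.

The behavior of its $n$th eigenvalue $E_n(H_\alpha)$ for $\alpha\to+\infty$ depends
on the singularities of $\Gamma$. One has $E_n(H_\alpha)=-\frac14\alpha^2+\cO(1)$ for
smooth loops \cite{EY} and smooth arcs \cite{EP}, while corners change the leading
coefficient for finitely many eigenvalues \cite{BKP}. Cusps were treated by
Flamencourt and Pankrashkin \cite{FP}, and the aim of this note is to give a simpler
proof of their result.

Let $\Gamma$ be a Jordan curve through the origin which is a regular $C^1$ curve near
each of its other points, and suppose that for some $\varepsilon_0>0$ and $p>1$
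\begin{equation}\label{cusp}
\Gamma\cap(-\varepsilon_0,\varepsilon_0)^2
=\big\{(x,y):\ 0\le x<\varepsilon_0,\ |y|=x^p\big\}.
\end{equation}
Let $A$ be the operator $f\mapsto -f''+x^pf$ in $L^2(0,+\infty)$ with the boundary
condition $f(0)=0$. Its spectrum consists of simple eigenvalues
$0<E_1(A)<E_2(A)<\dots$

\begin{theorem}\label{main}
Fix $n\in\NN$. For large $\alpha$ the operator $H_\alpha$ has at least $n$
eigenvalues below its essential spectrum, and for $\alpha\to+\infty$
\[
E_n(H_\alpha)=-\alpha^2+2^{\frac{2}{p+2}}E_n(A)\,\alpha^{\frac{6}{p+2}}
+\cO(\alpha^{\frac{6}{p+2}-\eta}),
\qquad \eta:=\frac{\min\{p-1,6\}}{p+2}.
\]
\end{theorem}

\begin{rem}
In \cite[Theorem 1]{FP} this expansion is proved for curves of class $C^4$ away from
the origin, and with
$\eta_0:=\min\big\{\frac{p-1}{2(p+2)},\frac{2(p-1)}{(p+1)(p+2)}\big\}$ in place of
$\eta$. Since $\eta\ge2\eta_0$ for all $p>1$, Theorem~\ref{main} contains that
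result. For $p=2$ the remainder $\cO(\alpha^{11/8})$ becomes $\cO(\alpha^{5/4})$.
\end{rem}

The proof in \cite{FP}, which is the only one known to us, follows the
Born--Oppenheimer scheme that Duch\^ene and Raymond \cite{DR} used for a sharply
broken line (see also \cite{CPS} for crossing lines). The smooth part of $\Gamma$ is
removed with the help of \cite{EY}, and on each vertical line one projects onto the
exact ground state of a double $\delta$-well. This state depends on $x$, so one needs
a bound for its derivative and a commutator estimate. The reduced operator is then
linked to $A$ through a chain of operators on growing intervals, using a comparison
principle for non-isometric identification maps.

We keep from \cite{FP} the effective operator, the min-max approach and the slicing
by vertical lines, but we never solve the double-well problem. Completing a square,
as in the classical Riccati substitution, gives two lower bounds for the double well
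(Section~\ref{sec-prel}). The first one produces the effective potential. The second
one controls the component orthogonal to the ground state of a \emph{single} well.
A convex combination of the two allows us to project onto a function independent of
$x$, so no commutator appears. (In \cite{DR} such a fixed projection is used to
describe the eigenfunctions once the eigenvalue asymptotics is known.) One cut-off of
the usual IMS type \cite[Section 3.1]{CFKS} and a translation then lead directly to
$A$. This gives the lower bound in Section~\ref{sec-low}. The upper bound in
Section~\ref{sec-up} is a direct computation with test functions that are constant in
$y$ between the two branches; similar functions, with a plateau of fixed width, were
used for broken lines by Exner and N\v{e}mcov\'a \cite[Section 5.2]{EN}. The only
spectral results quoted in the proof are the min-max principle and the spectrum of a
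single $\delta$-well on the line.

\section{\bf Preliminaries}\label{sec-prel}

All functions are real-valued, and $\|\cdot\|$ is the $L^2$-norm over the set on which
the function is defined. For a lower semibounded self-adjoint operator $T$ with
quadratic form $T[\,\cdot\,]$ and form domain $\cQ(T)$ we put
\[
\Lambda_n(T):=\inf_{\substack{\cL\subset\cQ(T)\\ \dim\cL=n}}\
\sup_{u\in\cL\setminus\{0\}}\frac{T[u]}{\|u\|^2}.
\]
Here $\cQ(T)$ can be replaced by any form core, which for $H_\alpha$ may be
$C_c^\infty(\RR^2)$. By the min-max principle \cite[Section 4.5]{D}, if
$\Lambda_n(T)<\Lambda_{n+1}(T)$, then $T$ has at least $n$ eigenvalues below its
essential spectrum, counted with multiplicity, and $E_n(T)=\Lambda_n(T)$.

From now on $n$ is fixed and $\alpha$ is sufficiently large, depending on $\Gamma$ and
$n$. The letter $C$ stands for positive constants which depend only on $\Gamma$ and
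$n$ and may change from one occurrence to the next. We set
\[
Q:=H_\alpha+\alpha^2,\qquad h:=\alpha^{-\frac{p-1}{p+2}},
\qquad a=a(x):=\alpha x^p \quad (x>0).
\]
Then $h\to0$, $\alpha^{1-p}=h^{p+2}$ and $\alpha^2h^2=\alpha^{\frac{6}{p+2}}$. Let $L$
be the operator in $L^2(0,+\infty)$ with
\[
L[f]=\int_0^\infty\big(f'^2+2\alpha^3x^pf^2\big)\dd x,\qquad
\cQ(L)=\big\{f\in H^1_0(0,+\infty):\ x^{p/2}f\in L^2\big\}.
\]
A dilation transforms $L$ into $(2\alpha^3)^{\frac{2}{p+2}}A$, hence
\[
\lambda:=E_n(L)=2^{\frac{2}{p+2}}E_n(A)\,\alpha^2h^2 .
\]
We are going to show that
\begin{equation}\label{goal}
\Lambda_n(Q)=\lambda+\cO(\alpha^2h^3+1).
\end{equation}

The next proposition contains all that we need about the double well. For
$b,\gamma>0$ and $\psi\in H^1(\RR)$ denote
\[
t_{b,\gamma}[\psi]:=\int_\RR\big(\psi'^2+\gamma^2\psi^2\big)\dd y
-\gamma\big(\psi(b)^2+\psi(-b)^2\big),
\qquad \phi_\gamma(y):=\sqrt\gamma\,e^{-\gamma|y|},
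\]
and note that $\|\phi_\gamma\|=1$.

\begin{prop}\label{well}
For all $b,\gamma>0$ and $\psi\in H^1(\RR)$ one has
\begin{align}
t_{b,\gamma}[\psi]&\ge\frac{2\gamma^3b}{1+3\gamma b}\,\|\psi\|^2,\label{pot}\\
t_{b,\gamma}[\psi]&\ge\frac{\gamma^2}{2}
\big(\|\psi\|^2-\langle\psi,\phi_\gamma\rangle^2\big).\label{gap}
\end{align}
\end{prop}

\begin{proof}
Given $\kappa\in\RR$, put $G(y):=\kappa\sgn y$ for $|y|>b$ and
$G(y):=-(\gamma-\kappa)y/b$ for $|y|<b$. This function jumps by $\gamma$ at both
points $\pm b$. If $G'$ denotes its derivative away from these points, then an
integration by parts in $\int G\,(\psi^2)'$ gives
\begin{equation}\label{square}
t_{b,\gamma}[\psi]=\int_\RR(\psi'+G\psi)^2\dd y
+\int_\RR(\gamma^2-G^2+G')\,\psi^2\dd y.
\end{equation}

First let $s:=\gamma b$ and $\kappa:=\gamma\frac{1+s}{1+2s}$. For $|y|>b$ we have
$G^2-G'=\kappa^2$, and for $|y|<b$
\[
G^2-G'\le(\gamma-\kappa)^2+\frac{\gamma-\kappa}{b}
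=\frac{\gamma^2s^2}{(1+2s)^2}+\frac{\gamma^2}{1+2s}=\kappa^2 .
\]
As $(1+2s)^2\ge(1+s)(1+3s)$, we have $\gamma^2-\kappa^2\ge\frac{2\gamma^2s}{1+3s}$,
and \eqref{pot} follows.

Now let $\kappa:=\gamma$. Then \eqref{square} yields
\begin{align*}
t_{b,\gamma}[\psi]
&=\int_{|y|>b}(\psi'+\gamma\psi\sgn y)^2\dd y
+\int_{|y|<b}\big(\psi'^2+\gamma^2\psi^2\big)\dd y\\
&\ge\frac12\int_\RR(\psi'+\gamma\psi\sgn y)^2\dd y
=\frac12\big(\|\psi'\|^2-2\gamma\psi(0)^2+\gamma^2\|\psi\|^2\big).
\end{align*}
The spectrum of the operator with the form $\|\psi'\|^2-2\gamma\psi(0)^2$ consists of
$[0,+\infty)$ and the simple eigenvalue $-\gamma^2$, with eigenfunction $\phi_\gamma$
\cite[Chapter I.3]{AGHH}. So this form is at least
$-\gamma^2\langle\psi,\phi_\gamma\rangle^2$, which proves \eqref{gap}.
\end{proof}

\section{\bf Upper bound}\label{sec-up}

\begin{lemma}\label{upper}
One has $\Lambda_n(Q)\le\lambda+C\alpha^2h^3$.
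\end{lemma}

\begin{proof}
For $x>0$ let
\[
w(x,y):=\sqrt\alpha\,\exp\big(-\alpha\max\{|y|,x^p\}\big);
\]
this profile annihilates the square in \eqref{square} for $\kappa=\gamma=\alpha$ and
$b=x^p$. We compute
\begin{gather}
\int_\RR w^2\dd y=(1+2a)e^{-2a},\quad
\int_\RR(\partial_yw)^2\dd y=\alpha^2e^{-2a},\quad
w(x,\pm x^p)^2=\alpha e^{-2a},\label{w1}\\
\int_\RR(\partial_xw)^2\dd y=2a\,a'^2e^{-2a}
=2p^2\alpha^{\frac2p}a^{3-\frac2p}e^{-2a}\le C\alpha^2h^2a.\label{w2}
\end{gather}
The last inequality holds because $a^{2-2/p}e^{-2a}$ is bounded and
$\frac2p<\frac{6}{p+2}$.

For $f\in\cQ(L)$ put $u(x,y):=f(x)w(x,y)$ if $x>0$ and $u(x,y):=0$ otherwise. Since
$f(0)=0$, the function $u$ is continuous, and $u\in H^1(\RR^2)$ by \eqref{w1} and
\eqref{w2}. The same formulas give $\|\partial_xu\|\le\|f'\|+Ch\,L[f]^{1/2}$, hence
$\|\partial_xu\|^2\le\|f'\|^2+Ch\,L[f]$. In the integral over $\Gamma$ we keep only
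the two arcs \eqref{cusp}, on which $\mathrm{d}s\ge\mathrm{d}x$. Then \eqref{w1}
yields
\begin{align*}
Q[u]&\le\|\partial_xu\|^2+\alpha^2\int_0^\infty(2+2a)e^{-2a}f^2\dd x
-\alpha^2\int_0^{\varepsilon_0}2e^{-2a}f^2\dd x\\
&\le(1+Ch)L[f]+2\alpha^2e^{-2\alpha\varepsilon_0^p}\|f\|^2,\\
\|u\|^2&\ge\int_0^\infty(1-2a)f^2\dd x\ge\|f\|^2-\alpha^{-2}L[f].
\end{align*}
Let $f$ run through the span of the first $n$ eigenfunctions of $L$, on which
$L[f]\le\lambda\|f\|^2$. The corresponding functions $u$ form an $n$-dimensional
space, therefore
\[
\Lambda_n(Q)\le
\frac{(1+Ch)\lambda+2\alpha^2e^{-2\alpha\varepsilon_0^p}}{1-Ch^2}
\le\lambda+C\alpha^2h^3.\qedhere
\]
\end{proof}

\section{\bf Lower bound}\label{sec-low}

Starting from $u\in C_c^\infty(\RR^2)$ we construct three linear maps
$u\mapsto v\mapsto f\mapsto g$, with $g\in\cQ(L)$. None of them increases the norm.
Up to small errors, each of them lowers the energy by at least $\lambda$ times the
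loss of squared norm.

\subsection{Reduction to a neighborhood of the cusp}

Fix $\varepsilon\in(0,\varepsilon_0)$ with $p\varepsilon^{p-1}\le\frac12$ and let
$B_0:=(-\varepsilon,\varepsilon)^2$. Cover the compact set $\Gamma\setminus B_0$ by
open disks $B_1,\dots,B_{m-1}$, in each of which $\Gamma$ lies, after a rotation, on
the graph of a function with slope at most $1$ in absolute value. Let
$B_m:=\RR^2\setminus\Gamma$. Choose smooth functions $\chi_0,\dots,\chi_m$,
independent of $\alpha$ and with bounded gradients, such that $\chi_j$ is supported in
$B_j$ and $\sum_j\chi_j^2=1$. We set
\[
v:=\chi_0u .
\]

\begin{lemma}\label{step1}
One has $Q[u]+C\|u\|^2\ge Q[v]+\lambda\big(\|u\|^2-\|v\|^2\big)$.
\end{lemma}

\begin{proof}
Let $z:=\chi_ju$ with $1\le j<m$. In the rotated coordinates we have
$\mathrm{d}s\le\sqrt2\,\mathrm{d}x$ on $\Gamma\cap B_j$. Applying the inequality
$\sup\psi^2\le\|\psi\|\,\|\psi'\|$, $\psi\in H^1(\RR)$, on each vertical line we get
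\[
\alpha\int_\Gamma z^2\dd s\le\sqrt2\,\alpha\|z\|\,\|\nabla z\|
\le\|\nabla z\|^2+\tfrac12\alpha^2\|z\|^2 .
\]
Hence $Q[\chi_ju]\ge\frac12\alpha^2\|\chi_ju\|^2\ge\lambda\|\chi_ju\|^2$. This also
holds for $j=m$, as $\chi_m$ vanishes on $\Gamma$. It remains to insert these bounds
into the IMS identity
\[
Q[u]=\sum_{j=0}^mQ[\chi_ju]-\sum_{j=0}^m\|u\nabla\chi_j\|^2,
\]
which is obtained by expanding $|\nabla(\chi_ju)|^2$ and using
$\sum_j\chi_j\nabla\chi_j=0$.
\end{proof}

\subsection{Reduction to one dimension}

Define $r>0$ by $\alpha r^p=h$. From $\alpha^{1-p}=h^{p+2}$ one obtains
\begin{equation}\label{r}
(\alpha r)^{-1}=h^{1+\frac1p}\le h,\qquad r^{p-1}=h^{2+\frac1p}\le h^2 ;
\end{equation}
in particular, $2r<\varepsilon$. On the arcs \eqref{cusp} we have
$\mathrm{d}s=\beta(x)\,\mathrm{d}x$ with $\beta(x):=\sqrt{1+p^2x^{2p-2}}$. We put
$\gamma_0:=\alpha\beta(2r)$, $c_0:=1+3\cdot2^p$ and
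\[
f(x):=\int_\RR v(x,y)\phi_{\gamma_0}(y)\dd y,\qquad
V(x):=\begin{cases}
\alpha^2,& x\le0,\\
(1-c_0h)\,2\alpha^3x^p,& 0<x\le2r,\\
\frac14\alpha^2h,& x>2r.
\end{cases}
\]

\begin{lemma}\label{step2}
One has
\[
Q[v]+C\alpha^2h^4\|v\|^2\ge\int_\RR\big(f'^2+Vf^2\big)\dd x
+\lambda\big(\|v\|^2-\|f\|^2\big).
\]
\end{lemma}

\begin{proof}
Write $\psi_x:=v(x,\cdot)$ and $N(x):=\|\psi_x\|^2$, so that $f^2\le N$. As $v$ is
supported in $B_0$, we have
$Q[v]=\|\partial_xv\|^2+\int_{-\varepsilon}^\varepsilon\tau(x)\dd x$, where
\[
\tau(x):=\|\psi_x'\|^2+\alpha^2N(x)
-\alpha\beta(x)\big(\psi_x(x^p)^2+\psi_x(-x^p)^2\big)
\]
and the last term is omitted for $x\le0$. Since $\phi_{\gamma_0}$ does not depend on
$x$, the Cauchy--Schwarz inequality gives $\|f'\|\le\|\partial_xv\|$. It is therefore
enough to prove that
\begin{equation}\label{slice}
\tau+C\alpha^2h^4N\ge Vf^2+\lambda(N-f^2)\quad\text{on }(-\varepsilon,\varepsilon).
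\end{equation}
Outside $(0,2r]$ we have $V\ge\lambda$, so there it suffices to show $\tau\ge VN$.
For $x\le0$ this is obvious. For $x>0$ and any $\gamma\ge\alpha\beta(x)$ we have
\begin{equation}\label{tau}
\tau+(\gamma^2-\alpha^2)N\ge t_{x^p,\gamma}[\psi_x]\ge\frac{2\alpha^2a}{1+3a}\,N,
\end{equation}
because the right-hand side of \eqref{pot} increases with $\gamma$.

Let $2r<x<\varepsilon$, so that $a>h$. We have $p^2x^{2p-2}\le\frac14$ by the choice
of $\varepsilon$, and also
$p^2x^{2p-2}\le px^{p-1}=\frac{pa}{\alpha x}\le pha\le\frac a4$ by \eqref{r}. Since
$\frac{2a}{1+3a}\ge\frac12\min\{a,1\}$, the choice $\gamma=\alpha\beta(x)$ in
\eqref{tau} gives
\[
\tau\ge\alpha^2\Big(\frac{2a}{1+3a}-p^2x^{2p-2}\Big)N
\ge\frac{\alpha^2}{4}\min\{a,1\}\,N\ge VN .
\]

Finally, let $0<x\le2r$, so that $a\le2^ph$. We take $\gamma=\gamma_0$ and note that
$\gamma_0^2-\alpha^2\le C\alpha^2h^4$ by \eqref{r}. Combining the lower bounds
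\eqref{tau} and \eqref{gap} for $t_{x^p,\gamma_0}[\psi_x]$ with the weights $1-h$ and
$h$, we obtain
\[
\tau+C\alpha^2h^4N\ge(1-h)\frac{2\alpha^2a}{1+3a}\,N+\frac{\alpha^2h}{2}(N-f^2).
\]
Here $\frac{1-h}{1+3a}\ge1-c_0h$ and $\frac12\alpha^2h\ge\lambda$, which gives
\eqref{slice}.
\end{proof}

\subsection{Comparison with the effective operator}

Let $d:=\pi/\alpha$. Let $\theta:\RR\to[0,\frac\pi2]$ be the continuous function which
vanishes on $[0,r]$, equals $\frac\pi2$ outside $(-d,2r)$, and is affine on $[-d,0]$
and on $[r,2r]$. We set
\[
F:=f\cos\theta,\qquad g(x):=F(x-d)\quad(x>0).
\]
The function $F$ is Lipschitz and vanishes outside $(-d,2r)$. Hence $g\in\cQ(L)$ and
$\|g\|=\|F\|$.

\begin{lemma}\label{step3}
One has
\[
\int_\RR\big(f'^2+Vf^2\big)\dd x+C\alpha^2h^3\|f\|^2
\ge(1-Ch)L[g]+\lambda\big(\|f\|^2-\|g\|^2\big).
\]
\end{lemma}

\begin{proof}
Put $W:=V-\theta'^2$. Since
$F'^2=(f'\cos\theta-\theta'f\sin\theta)^2\le f'^2+\theta'^2f^2$, we have almost
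everywhere
\begin{equation}\label{ims}
f'^2+Vf^2\ge F'^2+WF^2+Wf^2\sin^2\theta .
\end{equation}
On $(-d,0)$ one has $\theta'^2=\frac14\alpha^2$. On $(r,2r)$ one has
$\theta'^2\le Cr^{-2}\le C\alpha^2h^2\le Ch\,\alpha^3x^p$ by \eqref{r}. Elsewhere
$\theta'=0$. With $x_+:=\max\{x,0\}$ it follows that
\begin{equation}\label{W}
W\ge(1-Ch)\,2\alpha^3x_+^p\ \text{ on }(-d,2r),\qquad
W\ge\tfrac14\alpha^2h\ge\lambda\ \text{ outside }[0,r].
\end{equation}
As $\sin\theta=0$ on $[0,r]$, the last term in \eqref{ims} is at least
$\lambda(f^2-F^2)$.

By the convexity of $t\mapsto t^p$, for $x>-d$ we have
\[
(x+d)^p\le\Big(x_++h\cdot\frac dh\Big)^p\le(1+h)^{p-1}\big(x_+^p+h^{1-p}d^p\big).
\]
Moreover, $\alpha^3h^{1-p}d^p=\pi^p\alpha^2h^3$. So the first bound in \eqref{W}
implies
\[
WF^2+C\alpha^2h^3f^2\ge(1-Ch)\,2\alpha^3(x+d)^pF^2\quad\text{on }(-d,2r).
\]
The claim now follows by integrating \eqref{ims}.
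\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}

We add the inequalities of Lemmas \ref{step1}, \ref{step2} and \ref{step3}. Since
$\|g\|\le\|f\|\le\|v\|\le\|u\|$, the result is
\[
Q[u]+C(\alpha^2h^3+1)\|u\|^2\ge(1-Ch)L[g]+\lambda\big(\|u\|^2-\|g\|^2\big).
\]
The map $u\mapsto g$ is linear. Hence every $n$-dimensional subspace of
$C_c^\infty(\RR^2)$ contains some $u\ne0$ for which $g$ is orthogonal to the first
$n-1$ eigenfunctions of $L$. For this $u$ we have $L[g]\ge\lambda\|g\|^2$, and the
right-hand side above is at least $(1-Ch)\lambda\|u\|^2$. Therefore
\[
\Lambda_n(Q)\ge\lambda-C(\alpha^2h^3+1).
\]
Together with Lemma~\ref{upper} this proves \eqref{goal}.

As $\alpha^2h^3+1=\cO(\alpha^{\frac{6}{p+2}-\eta})$, the number
$\Lambda_n(H_\alpha)=-\alpha^2+\Lambda_n(Q)$ has the expansion stated in
Theorem~\ref{main}. The same is true with $n+1$ in place of $n$, and
$E_n(A)<E_{n+1}(A)$, so $\Lambda_n(H_\alpha)<\Lambda_{n+1}(H_\alpha)$ for large
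$\alpha$. Thus $\Lambda_n(H_\alpha)$ lies below the essential spectrum and equals
$E_n(H_\alpha)$. \qed

\end{document}
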